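\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{SCT}{Small Cancellation Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On hereditarily non-topologizable groups\\ and their ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klyachko, Olshanskii, and Osin constructed infinite hereditarily non-topologizable groups, and thus non-compact $c$-compact groups, of cardinalities $\aleph_0$ and $\aleph_1$. We show that for every infinite cardinal $\kappa$ and every sufficiently large odd $n$, prime or not, there are $2^\kappa$ simple hereditarily non-topologizable groups of cardinality $\kappa$ and exponent $n$. Moreover, there is a Tarski Monster of exponent $n$ such that every model of its universal theory is hereditarily non-topologizable. Both results follow from an embedding theorem for groups without involutions. In the resulting groups, one fixed commutator word $w$ satisfies $w(x,y)=x$ for all pairs $x,y$ apart from the obvious exceptions.
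\end{abstract}

\section{Introduction}

All group topologies in this paper are Hausdorff. A group is \emph{non-topologizable} if its only group topology is the discrete one. Following Luk\'acs \cite{Luk}, we call a group \emph{hereditarily non-topologizable} (HNT) if all its sections, that is, all quotients of its subgroups, are non-topologizable. The interest in this notion comes from the work of Dikranjan and Uspenskij \cite{DU}. They call a topological group $G$ \emph{$c$-compact} if the projection $G\times Y\to Y$ sends closed subgroups to closed subgroups for every topological group $Y$. They proved that HNT groups are $c$-compact in the discrete topology, and asked whether discrete $c$-compact groups must be finite, finitely generated, of finite exponent, or countable.

Infinite non-topologizable groups, whose existence was a problem of Markov \cite{Mar}, were found by Shelah \cite{She}, Hesse \cite{Hes}, and Olshanskii \cite{Ols80}. The hereditary property is much more restrictive, and the first infinite HNT groups are due to Klyachko, Olshanskii, and Osin \cite[Theorem 1.2]{KOO}. Their examples include \emph{Tarski Monsters} (infinite simple groups whose proper subgroups are finite cyclic) and answer all the above questions in the negative.

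The construction in \cite{KOO} has two limitations. First, its uncountable example is the union of a chain of countable groups and has cardinality $\aleph_1$. Klyachko and Trofimov \cite{KT} obtained non-topologizable groups of every infinite cardinality by taking ultrapowers, but their argument gives no control over subgroups. For the related class of Artinian groups, the existence of arbitrarily large examples is independent of ZFC, assuming large cardinals \cite{CS}. Second, discreteness is forced in \cite{KOO} by an equation $(gg^x)^{n}=1$, where the order of $g$ is coprime to $n$. Hence none of these examples is a $p$-group.

We remove both limitations and show that the hereditary property can be forced by first order axioms.

\begin{thm}\label{main}
For every sufficiently large odd $n$, the following hold.
\begin{enumerate}
\item[\rm(a)] There is a Tarski Monster $T$ of exponent $n$ such that every group satisfying the universal sentences true in $T$ is HNT. In particular, $T$ and all its ultrapowers are HNT.
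\item[\rm(b)] For every infinite cardinal $\kappa$, there are $2^\kappa$ pairwise non-isomorphic simple HNT groups of cardinality $\kappa$ and exponent $n$. The same is true with unbounded exponent in place of exponent $n$. For $\kappa=\aleph_0$, all these groups can be taken $2$-generated.
\item[\rm(c)] The members of any family of HNT groups without involutions embed in a single infinite simple HNT group. It can be taken $2$-generated if the family and its members are countable.
\end{enumerate}
\end{thm}

Thus discrete $c$-compact groups exist in every cardinality, and their number in each infinite cardinality is the largest possible. Part (a) complements \cite[Theorem 1.4]{KOO}, which provides \emph{topologizable} Tarski Monsters of every large odd exponent. Even exponents reduce to odd ones (see Proposition \ref{exponents}).

Theorem \ref{main} follows from an embedding theorem. By a \emph{partition} of a group we mean a family of non-trivial subgroups, called \emph{components}, such that every non-trivial element lies in exactly one of them. Two non-trivial elements are \emph{independent} if they lie in different components. Let $F=F(x,y)$ be the free group of rank $2$.

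\begin{thm}\label{emb}
There exist $n_0\in\mathbb N$ and a word $w\in[F,F]$ with the following property. Let $n\ge n_0$ be odd and let $\{G_i\}_{i\in I}$, $|I|\ge2$, be any family of non-trivial groups without involutions. Then there is an infinite group $G$, generated by copies of the $G_i$, such that:
\begin{enumerate}
\item[\rm(a)] $G$ has a conjugation-invariant partition into malnormal subgroups. The $G_i$ are pairwise non-conjugate components, and every component not conjugate to some $G_i$ is cyclic of order $n$.
\item[\rm(b)] $w(x,y)=x$ for every independent pair $x,y\in G$.
\item[\rm(c)] If $\bigcup_i G_i$ is countable, then every independent pair generates $G$.
\end{enumerate}
\end{thm}

Parts (a) and (c) are essentially the embedding theorem of Obraztsov \cite{Ob89} used in \cite{KOO}; for uncountable families see \cite{Ob96}. The new part is (b). It makes all relevant subgroups simple and non-topologizable at once, and it does so in a way that survives in ultrapowers.

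The proof uses the iterated small cancellation method of Delzant and Gromov \cite{DG}, as developed by Coulon \cite{C14,C16}. In addition to $n$-th powers, we impose relators $zsu^{m_1}su^{m_2}\cdots su^{m_h}$. This shape goes back to Olshanskii \cite[Sections 25--29]{book} and is also used in \cite{KT}. The main point is to choose $u$ as a word of \emph{uniformly bounded} length in the given pair $x,y$. For this we lift pairs of small displacement to the previous step, as Coulon and Steenbock do in \cite{CSt}, and apply an inequality of Breuillard and Fujiwara \cite{BF}. This proves (b) with a finite set of words in place of $w$. A compactness argument in the space of marked groups then replaces the finite set by one word.

Throughout, $g^f=f^{-1}gf$ and $[g,f]=g^{-1}g^f$.

\section{Hereditarily non-topologizable groups}

In this section we derive Theorem \ref{main} from Theorem \ref{emb}.

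\begin{lem}\label{ext}
An extension of an HNT group by an HNT group is HNT.
\end{lem}

\begin{proof}
Every section $H$ of such an extension has a normal subgroup $M$ such that $M$ and $H/M$ are non-topologizable. In any group topology on $H$, the subgroup $M$ is discrete and hence closed. Then $H/M$ is Hausdorff and hence discrete. So $M$ is open and $H$ is discrete.
\end{proof}

\begin{lem}\label{subgroups}
Let $G$ be as in Theorem \ref{emb}. Every subgroup $H\le G$ that is not contained in a component is non-abelian, simple, and non-topologizable. In particular, $G$ is simple, and it is HNT whenever all the $G_i$ are.
\end{lem}

\begin{proof}
Choose independent $x_1,x_2\in H$. They do not commute, by malnormality. Every $y\ne1$ is independent of $x_1$ or of $x_2$, while $w(x_i,1)=1\ne x_i$. Hence
$$
\{y\in H\mid w(x_1,y)\ne x_1,\ w(x_2,y)\ne x_2\}=\{1\}.
$$
This set is open in every group topology on $H$. Now let $1\ne y\in M\lhd H$ and let $E$ be the component of $y$. Then $x=w(x,y)\in M$ for all $x\in H\setminus E$. The complement of a proper subgroup generates the group, so $M=H$.
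\end{proof}

\begin{rem}
Theorem \ref{emb} fails if involutions are allowed in some $G_i$, because an involution and its conjugate from another component would generate a dihedral group, contrary to the lemma.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Apply Theorem \ref{emb} to two copies of $\Z_n$ and call the resulting group $T$. Every proper subgroup of $T$ lies in a component, so $T$ is a Tarski Monster of exponent $n$. It satisfies the following two universal sentences:
\begin{itemize}
\item if $[x,y]\ne1$, then $w(x,y)=x$;
\item the centralizer of a non-trivial element has at most $n$ elements.
\end{itemize}
These sentences pass to subgroups. It therefore suffices to show that any infinite group $H$ satisfying them is simple and non-topologizable. If $x\ne1$, then $\{y\mid w(x,y)\ne x\}$ is a finite neighborhood of $1$ in every group topology, so the topology is discrete. If $1\ne y\in M\lhd H$, then $M$ contains the cofinite set $H\setminus C_H(y)$, so $M=H$.

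(b) We argue by induction on $\kappa$. There is a set $\mathcal H$ of $\kappa$ pairwise non-isomorphic non-cyclic HNT groups of exponent $n$, each having non-trivial center and cardinality at most $\kappa$. For $\kappa=\aleph_0$, take the groups $\Z_n^j$, $j\ge2$. For $\kappa>\aleph_0$, take groups $\Z_n\times S$, where $S$ is a simple group of exponent $n$ already constructed in a smaller cardinality. These are HNT by Lemma \ref{ext}, and there are enough of them because $\sup_{\aleph_0\le\mu<\kappa}2^\mu\ge\kappa$.

For each $\mathcal J\subseteq\mathcal H$ of size $\kappa$, apply Theorem \ref{emb} to the family $\mathcal J$. We obtain a simple HNT group $G_{\mathcal J}$ of cardinality $\kappa$ and exponent $n$, which is $2$-generated if $\kappa=\aleph_0$. Its components are malnormal and have non-trivial centers. So they are exactly the maximal members among the centralizers of non-trivial elements. Hence the isomorphism type of $G_{\mathcal J}$ determines $\mathcal J$, and we get $2^\kappa$ groups. For unbounded exponent, add the groups $\Z_3,\Z_5,\Z_7,\dots$ to every family $\mathcal J$.

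(c) Discard the trivial members of the family, add two copies of $\Z_n$, and apply Theorem \ref{emb} and Lemma \ref{subgroups}.
\end{proof}

Similarly, the family $\Z_3,\Z_5,\Z_7,\dots$ alone gives an HNT Tarski Monster of unbounded exponent. The next observation shows that the existence of an infinite HNT group of a given exponent is now decided, except for finitely many values of the odd part of the exponent.

\begin{prop}\label{exponents}
Let $n$ be odd and $j\ge0$. If $n\ge n_0$, then HNT groups of exponent $2^jn$ exist in every infinite cardinality. Conversely, every infinite HNT group of exponent $2^jn$ has an infinite section of exponent dividing $n$. In particular, there are no such groups for $n\le3$.
\end{prop}

\begin{proof}
For the first claim, multiply the groups from Theorem \ref{main}(b) by $\Z_{2^j}$.

For the converse, recall that an infinite locally finite group has an infinite abelian subgroup \cite{HK}, and that infinite abelian groups are topologizable \cite{KS}. So all locally finite sections of an HNT group $G$ are finite. By Shunkov's theorem \cite{Shu}, a periodic group containing an involution with finite centralizer is locally finite.

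Let $G$ be infinite of exponent $2^jn$, and put $H_0=G$, $P_0=\{1\}$. Suppose that $P_i\lhd H_i\le G$, where $P_i$ is finite and $H_i$ is infinite. If $H_i/P_i$ contains an involution $t$, let $P_{i+1}$ and $H_{i+1}$ be the preimages of $\gp t$ and of the centralizer of $t$. Then $H_{i+1}$ is infinite. The process must stop, since otherwise $\bigcup_i P_i$ would be infinite and locally finite. The last group $H_i/P_i$ is the required section. Finally, groups of exponent $3$ are locally finite.
\end{proof}

\section{Admissible actions}

We work with Gromov hyperbolic length spaces, which need not be proper or geodesic; see \cite[Sections 2 and 3]{C16} for background. We write $|p-q|$ for the distance, $Y^{+r}$ for the $r$-neighborhood of $Y$, and $\|g\|=\lim_j|g^jp-p|/j$ for the stable translation length. For a set $S$ of isometries, put
$$
\Fix(S,r)=\{p\mid |sp-p|\le r\text{ for all }s\in S\}.
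$$
The \emph{energy} of $S$ is the infimum of those $r$ for which this set is non-empty. An isometry or a group is \emph{elliptic} if its orbits are bounded. An isometry $g$ is \emph{loxodromic} if $\|g\|>0$. It then has two fixed points $g^\pm$ at infinity and a \emph{cylinder} $Y_g$, which plays the role of an axis. The cylinder is an unbounded strongly quasi-convex set that depends only, and equivariantly, on $\{g^-,g^+\}$.

Let $G$ act on a $\delta'$-hyperbolic length space $X$. Let $\mathcal Q$ be a $G$-invariant family of pairs $(H,Y)=(\gp g,Y_g)$ with $g$ loxodromic, and let $K\lhd G$ be generated by all these subgroups $H$. The \emph{cone-off} $\dot X$ of radius $\rho$ is obtained by attaching a hyperbolic cone of radius $\rho$ along $Y$ for every $(H,Y)\in\mathcal Q$. It is a length space with an isometric $G$-action, and its set of apices $V$ is isomorphic to $\mathcal Q$ as a $G$-set. We need only the following properties of its metric $d$ (see \cite[Section 4]{C16}).
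\begin{enumerate}
\item[(C1)] Distinct apices are at distance at least $2\rho$. Every apex is at distance $\rho$ from $X$, and $d(p,X)+d(p,V)=\rho$ for $p\in\dot X\setminus X$.
\item[(C2)] For $p,q\in X$ we have $d(p,q)\le|p-q|$. If $d(p,q)<\rho$, then also $|p-q|\le\pi\sinh d(p,q)$.
\end{enumerate}
Bars denote images in $\bar G=G/K$ and $\bar X=\dot X/K$.

The following theorem is due to Delzant and Gromov \cite{DG}, with detailed proofs in \cite{C14} and \cite[Section 5]{DGO}. For the formulation with non-proper length spaces and general relators, see \cite[Section 4]{C18}; compare \cite[Section 5.1]{C16} and \cite[Lemma 6.3]{LS}.

\begin{SCT}
There are absolute constants $\delta,\delta_0,\Delta_0,\rho_0>0$ with the following property. Assume that $\rho\ge\rho_0$ and $\delta'\le\delta_0$, that
$$
\diam\big(Y_1^{+5\delta'}\cap Y_2^{+5\delta'}\big)\le\Delta_0
$$
for all distinct $(H_1,Y_1),(H_2,Y_2)\in\mathcal Q$, and that $\|g\|\ge10\pi\sinh\rho$ whenever $(H,Y)\in\mathcal Q$ and $1\ne g\in H$. Then:
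\begin{enumerate}
\item[\rm(a)] $\bar X$ is a $\delta$-hyperbolic length space on which $\bar G$ acts by isometries.
\item[\rm(b)] If $v$ is the apex of $(H,Y)$, then $G\to\bar G$ induces an isomorphism $\Stab(Y)/H\to\Stab(\bar v)$.
\item[\rm(c)] If $d(p,V)\ge\rho/4$, then every non-trivial element of $K$ moves $p$ by at least $\rho/20$.
\end{enumerate}
\end{SCT}

We apply it only to non-elementary WPD actions whose loxodromic elementary subgroups are cyclic (see Lemmas \ref{components} and \ref{special}).

From now on $\delta$ is the constant from this theorem. A \emph{segment} $[p,q]$ is a path from $p$ to $q$ of length at most $|p-q|+\delta$. We fix a constant $c\ge\max\{1,\delta\}$ for which the following statements hold in every $\delta$-hyperbolic length space.
\begin{enumerate}
\item[(H1)] Every isometry $g$ moves some point by at most $\|g\|+c$. If $S$ is an elliptic group, then $\Fix(S,c)\ne\varnothing$.
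\item[(H2)] If $p,q\in\Fix(g,r)$, then $[p,q]\subseteq\Fix(g,r+c)$.
\item[(H3)] If $p,q\in\Fix(\{x,y\},r)$, then the commutator $[x,y]$ moves by at most $c$ every point of $[p,q]$ at distance at least $c(r+1)$ from both $p$ and $q$.
\item[(H4)] Let $g$ be loxodromic. Every isometry $f$ fixing $g^-$ and $g^+$ satisfies $Y_g^{+5\delta}\subseteq\Fix(f,\|f\|+c)$. The group of all such isometries carries a homogeneous quasimorphism $\beta$ with $|\beta(f)|=\|f\|$.
\item[(H5)] If a finite set $S$ has energy $e$, then $\|g\|\ge e-c$ for some $g\in S\cup S^2$.
\end{enumerate}
Facts (H1)--(H4) are standard \cite{CDP,C16}. For (H3), note that $x$ and $y$ act on the middle part of $[p,q]$ as translations, up to a bounded error. Fact (H5) is \cite[Theorem 1.4]{BF}. That theorem is stated for geodesic spaces, but passing to an ultrapower makes a length space geodesic without changing energies or stable lengths.

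Put
$$
L=2c,\qquad \varphi(r)=\pi\sinh 3r,\qquad A=12c(\varphi(c)+2).
$$

\begin{defn}
Let $G$ be a group without involutions and let $\e>0$. An isometric action of $G$ on a $\delta$-hyperbolic length space is \emph{$\e$-admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Every non-trivial elliptic subgroup lies in a unique maximal elliptic subgroup, and maximal elliptic subgroups are malnormal.
\item[(A2)] Every non-elliptic element satisfies $\|g\|\ge\e$.
\item[(A3)] If $\gp{x,y}$ is neither elliptic nor cyclic, then $\diam\Fix(\{x,y\},c)\le A$.
\end{enumerate}
\end{defn}

\begin{lem}\label{components}
Consider an $\e$-admissible action of $G$.
\begin{enumerate}
\item[\rm(a)] For every loxodromic $g$, the stabilizer of $\{g^-,g^+\}$ is infinite cyclic. These stabilizers and the non-trivial maximal elliptic subgroups form a conjugation-invariant partition of $G$ into malnormal subgroups.
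\item[\rm(b)] If $x,y$ are independent, then $\diam\Fix(\{x,y\},r)\le A+6c(r+1)$ for all $r\ge0$.
\end{enumerate}
\end{lem}

We denote the component of $g\ne1$ by $E(g)$. Note that $x,y$ are independent if and only if $\gp{x,y}$ is neither elliptic nor cyclic.

\begin{proof}
Let $x,y\in G$ and $z=[x,y]$. We first observe the following.
\begin{itemize}
\item[$(*)$] If $\diam\Fix(\{x,y\},r)>A+6c(r+1)$, then each of the groups $\gp{z,z^x}$ and $\gp{z,z^y}$ is elliptic or cyclic.
\end{itemize}
Indeed, $z$, $z^x=[x,y^x]$, and $z^y=[x^y,y]$ are commutators of elements that move the points of $\Fix(\{x,y\},r)$ by at most $3r$. By (H3), the set $\Fix(\{z,z^x,z^y\},c)$ has diameter greater than $A$. Now apply (A3).

(a) Let $E^+$ consist of the elements fixing $g^-$ and $g^+$. Suppose that $1\ne f\in E^+$ is elliptic. By (H4) and (A3), the group $\gp{f,f^g}$ is elliptic or cyclic, hence elliptic. By (A1), $g$ then lies in the maximal elliptic subgroup containing $f$, which is absurd. Thus $|\beta(f)|\ge\e$ for all non-trivial $f\in E^+$.

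Suppose that $x,y\in E^+$ and $z=[x,y]\ne1$. By (H4) and $(*)$, the group $\gp{z,z^x}$ is cyclic. As $\beta$ is injective on it and invariant under conjugation, $z^x=z$. Since $\beta$ is additive on commuting elements,
$$
\beta(x)+\beta(z)=\beta(xz)=\beta(x^y)=\beta(x),
$$
a contradiction. So $E^+$ is abelian, and $\beta$ embeds it in $\mathbb R$ as a discrete subgroup.

If some $f\in G$ interchanged $g^-$ and $g^+$, then $1\ne f^2\in E^+$. So $f$ would be loxodromic with fixed points $g^\pm$, a contradiction. Hence $E^+$ is the whole stabilizer. It is determined by any of its non-trivial elements, and the remaining claims follow.

(b) By malnormality, $z\ne1$. If the bound failed, then $(*)$ would give $z^x,z^y\in E(z)$, and hence $x,y\in E(z)$.
\end{proof}

The next lemma describes the axes of our relators. Let $u$ be loxodromic, let $s_1,\dots,s_h\in G\setminus E(u)$, and let $m_1,\dots,m_h$ be positive integers. Extend both sequences $h$-periodically to $\Z$, and put
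\begin{equation}\label{gj}
R=s_1u^{m_1}\cdots s_hu^{m_h},\qquad g_1=s_1,\qquad g_{j+1}=g_ju^{m_j}s_{j+1},\qquad u_j=g_jug_j^{-1}
\end{equation}
for $j\in\Z$. Then $g_{j+h}=Rg_j$.

\begin{lem}\label{axis}
There are constants $C\ge C_0\ge3c$, independent of $\e$, such that the following hold for every $\e$-admissible action and every $r\ge1$.
\begin{enumerate}
\item[\rm(a)] If $x,y$ are independent, then $\Fix(\{x,y\},C_0r)$ contains no segment of length $Cr$.
\end{enumerate}
Assume further that $u,s_1,\dots,s_h$ move some point $p$ by at most $r$, and that $m_j\|u\|\ge4Cr$ for all $j$.
\begin{enumerate}
\item[\rm(b)] We have $\|R\|\ge\frac12\sum_{j=1}^hm_j\|u\|$, and the components $E(u_j)$, $j\in\Z$, are pairwise distinct.
\item[\rm(c)] Every segment with endpoints in $Y_R^{+5\delta}$ is a concatenation of pieces $I_j$, indexed by consecutive integers in increasing or decreasing order. The piece $I_j$ lies in $\Fix(u_j,C_0r)$ and has length at most $2m_jr$. Every \emph{inner} piece, that is, every piece but the first and the last, has length at least $2Cr$.
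\item[\rm(d)] If $f$ is loxodromic and $\|f\|\le r$, then $\diam(Y_f^{+5\delta}\cap Y_R^{+5\delta})\le6r\max_jm_j$. In particular, $E(f)\ne E(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants implied in $O(\cdot)$ depend only on $\delta$ and $c$. We choose $C_0$ larger than these constants, and then $C$ large compared with $C_0$. Part (a) follows from Lemma \ref{components}(b).

Put $p_j=g_jp$. Since $|p_{j+1}-u_j^{m_j}p_j|\le r$, we have
$$
m_j\|u\|-r\le|p_j-p_{j+1}|\le(m_j+1)r.
$$
Also, $u_j$ moves $p_j$ and $p_{j+1}$ by at most $3r$, so $[p_j,p_{j+1}]\subseteq\Fix(u_j,3r+c)$. The elements $u_{j-1}$ and $u_j$ are independent because $s_j\notin E(u)$. The segments $[p_j,p_{j-1}]$ and $[p_j,p_{j+1}]$ stay $O(1)$-close for a length equal to the Gromov product of $p_{j-1}$ and $p_{j+1}$ at $p_j$. By Lemma \ref{components}(b), this product is $O(r)$.

For large $C$, the local-to-global principle therefore applies to the $R$-invariant broken line $\Gamma$ with vertices $p_j$. For $i<k$ we get
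$$
|p_i-p_k|\ge\sum_{j=i}^{k-1}\big(|p_j-p_{j+1}|-O(r)\big).
$$
Moreover, every subpath of $\Gamma$ is at Hausdorff distance $O(r)$ from a segment with the same endpoints, and $Y_R$ lies in the $O(r)$-neighborhood of $\Gamma$. This proves the estimate on $\|R\|$.

A segment with endpoints in $Y_R^{+5\delta}$ follows a subpath of $\Gamma$ at distance $O(r)$. Cut it at points $O(r)$-close to the vertices of this subpath. The resulting pieces satisfy (c) by (H2) and the bounds on $|p_j-p_{j+1}|$; note that $m_j\ge4C$, since $\|u\|\le r$.

Suppose that $E(u_i)=E(u_k)$ with $i<k$. By malnormality $g_i^{-1}g_k\in E(u)$, so $u_i=u_k$. This element moves $p_i$ and $p_{k+1}$ by $O(r)$. Hence, by (H2), it moves $p_{i+1}$ and $p_{i+2}$ by $O(r)$, and so does $u_{i+1}$. This contradicts (a) and completes the proof of (b).

Finally, a segment joining two points of the intersection in (d) lies in $\Fix(f,r+2c)\subseteq\Fix(f,C_0r)$ by (H4) and (H2). By (a), each of its inner pieces $I_j$ satisfies $E(u_j)=E(f)$. By (b), it has at most one inner piece, and (d) follows.
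\end{proof}

\section{Relators and the small cancellation condition}

We choose the remaining parameters in the following order. All of them are absolute constants; in particular, they do not depend on $n$. First put
\begin{gather*}
\nu=\lceil32C\rceil,\qquad P=\varphi(L)+1,\qquad B=2L+2\big(A+6c(2L+1)\big),\\
D=\max\{200\nu P,\ 2B+4L\},\qquad \rho=\max\{\rho_0,\ 1000D\},\\
r_0=5\rho,\qquad \tau=10\pi\sinh\rho.
\end{gather*}
Fix an integer $h\ge\max\{20,\ 160r_0\tau/\Delta_0\}$. Then fix an integer $m\ge\max\{(7h)^2,4Cr_0\}$ so large that
$$
\lambda=\frac{\Delta_0}{80mr_0}
$$
satisfies $\lambda<1/2$ and $\lambda\delta\le\delta_0$. Finally, put
$$
j_0=\Big\lceil\frac P{\lambda L}\Big\rceil,\qquad \e=\frac1{j_0},\qquad \ell=(2\nu+1)j_0+2,\qquad n_0=\Big\lceil\frac\tau{\lambda\e}\Big\rceil.
$$

For $\theta=0,1,\dots,6$, define the words
$$
W_\theta(s,u)=\prod_{j=1}^h s\,u^{\,m+(\theta h+j)^2},\qquad\text{and put}\quad W=W_0^{-1}W_1^{3}W_2^{-3}W_3.
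$$
All exponents of $u$ lie between $m$ and $2m$. The exponent sums of $s$ and $u$ in $W_\theta$ are polynomials in $\theta$ of degree at most $2$, so their third differences vanish. Hence $W$ is a commutator word, and
$$
\mathcal W=\big\{W(x,v(x,y))\ \big|\ v\in F\text{ has length at most }\ell\big\}
$$
is a finite subset of $[F,F]$.

Given an $\e$-admissible action, we call $(s,u)$ a \emph{test pair} if $\|u\|\ge1$, $s\notin E(u)$, and $\Fix(\{s,u\},D)\ne\varnothing$. Any point of the last set is a \emph{base point} of the pair. In a group with two distinguished elements $a,b$, we call a pair $(x,y)$ \emph{settled} if $w(x,y)=x$ for some $w\in\mathcal W$ and $\gp{x,y}$ contains a conjugate of $\gp{a,b}$. This property is preserved by conjugation and by passing to quotients.

\begin{defn}
A \emph{stage} consists of an $\e$-admissible action of a group $G$ on a space $X$, a point $o\in X$, a set $Z$ of non-trivial elliptic elements, and elements $a,b\in Z$ from non-conjugate components. We require the following.
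\begin{enumerate}
\item[(S1)] Every point of $X$ is within $2\rho$ of a point of the orbit $Go$, and $o\in\Fix(Z,2L)$.
\item[(S2)] If $x,y$ are independent and $\Fix(\{x,y\},L)\ne\varnothing$, then either $(x,y)$ is settled, or $(x,v(x,y))$ is a test pair for some word $v$ of length at most $\ell$.
\end{enumerate}
\end{defn}

For the rest of this section we fix a stage and an element $t\in Z$.

\begin{lem}\label{special}
There is a test pair $(a,u)$ with $u\in\gp{a,b}$ and base point $o$.
\end{lem}

\begin{proof}
The group $\gp{a,b}$ is not elliptic and its generators move $o$ by at most $2L$. So it contains an element $y$ with $B<|yo-o|\le B+2L$. If $q\in\Fix(\{a,b,y\},2L)$, then $|q-o|\le A+6c(2L+1)$ by Lemma \ref{components}(b). This gives $|yo-o|\le B$, which is false. So $\{a,b,y\}$ has energy at least $2L$. By (H5), some product $u$ of at most two of these elements satisfies $\|u\|\ge1$. We have $|uo-o|\le2B+4L\le D$, and $a\notin E(u)$ because $a$ is elliptic.
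\end{proof}

Choose one representative in every class of simultaneously conjugate test pairs. For each representative $(s,u)$, choose a base point $p$ and an element $g\in G$ with $|go-p|\le2\rho$. We make these choices so that the pair from Lemma \ref{special} is a representative, with $p=o$ and $g=1$. To each representative we attach seven \emph{relators}
$$
R_\theta=z_\theta W_\theta(s,u),\qquad \theta=0,\dots,6,
$$
where
$$
z_0=s,\qquad z_1=z_2=z_3=1,\qquad z_4=ga^{\pm1}g^{-1},\qquad z_5=gb^{\pm1}g^{-1},\qquad z_6=gt^{\pm1}g^{-1}.
$$
The signs are chosen so that $z_\theta s\notin E(u)$. This is possible, because if both $zs$ and $z^{-1}s$ lie in $E(u)$, then so does $z^2$, which cannot happen for a non-trivial elliptic $z$. Also $z_0s=s^2\notin E(u)$, since $1\ne s^2\in E(s)$.

Thus every relator has the form (\ref{gj}), with $s_1=z_\theta s$ and $s_2=\dots=s_h=s$. These elements move $p$ by at most $4\rho+2L+D\le r_0$, so Lemma \ref{axis} applies with $r=r_0$.

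The reason for using quadratic exponents is that a few consecutive syllables then determine the relator and the position in it.

\begin{lem}\label{rigid}
Let $E,E'$ be malnormal infinite cyclic subgroups of a group, and let $1\ne u\in E$, $1\ne u'\in E'$, $s\notin E$, $s'\notin E'$. Suppose that integers $J,J'$ and elements $f_i,f_i'$, $0\le i\le4$, satisfy $f_iEf_i^{-1}=f_i'E'f_i'^{-1}$ for all $i$, and
$$
f_{i+1}=f_i\,u^{m+(J+i)^2}s,\qquad f'_{i+1}=f'_i\,u'^{\,m+(J'+i)^2}s'\qquad(0\le i\le3).
$$
Then $J=J'$, $f_1sf_1^{-1}=f_1's'f_1'^{-1}$, and $f_1uf_1^{-1}=f_1'u'f_1'^{-1}$.
\end{lem}

\begin{proof}
Conjugating $E',s',u'$ and multiplying all $f_i'$ on the right by a suitable element, we may assume that $f_0'=f_0$. Then $E'=E$, and $d_i=f_i^{-1}f_i'\in E$ by malnormality. Write $a_i=m+(J+i)^2$ and $b_i=m+(J'+i)^2$. The recursions give
$$
s'=\big(u'^{-b_i}d_i^{-1}u^{a_i}\big)\,s\,d_{i+1}\qquad(0\le i\le3).
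$$
By malnormality, an element of $EsE$ has a unique expression $\alpha s\alpha'$ with $\alpha,\alpha'\in E$. Hence $d_1=d_2=d_3=d_4$, and $u'^{-b_i}u^{a_i}$ takes the same value for $i=1,2,3$. Identify $E$ with $\Z$. Then $a_iu-b_iu'$ is a polynomial in $i$ of degree at most $2$ taking one value three times, so it is constant. Comparing coefficients, we get $u=u'$ and $J=J'$. Therefore $s'=d_1^{-1}sd_1$ and $u'=d_1^{-1}ud_1$, as required.
\end{proof}

Call a component \emph{short} if it is generated by a loxodromic element $f$ with $\|f\|\le L$. Call a component \emph{selected} if it is short or contains a conjugate of a relator. We write $Y_E$ for the common cylinder of the non-trivial elements of a loxodromic component $E$.

\begin{lem}\label{pieces}
Every relator $R$ satisfies $\|R\|\ge hm/2$ and $E(R)=\gp R$, and $E(R)$ is not short. Any two distinct selected components $E,E'$ satisfy
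$$
\diam\big(Y_E^{+5\delta}\cap Y_{E'}^{+5\delta}\big)\le80mr_0.
$$
\end{lem}

\begin{proof}
Lemma \ref{axis}(b),(d) shows that $\|R\|\ge hm/2$ and that $E(R)$ is not short. If both $E$ and $E'$ are short, the bound follows from (H4), (H2), and Lemma \ref{axis}(a). If exactly one is short, it follows from Lemma \ref{axis}(d). The remaining assertions, including $E(R)=\gp R$, are consequences of the following claim.

\medskip
\noindent\emph{Claim. Let $R,R'$ be relators and $f,f'\in G$. If $\diam(fY_R^{+5\delta}\cap f'Y_{R'}^{+5\delta})>80mr_0$, then $R=R'$ and $f^{-1}f'\in\gp R$.}
\medskip

Let $R$ come from $(s,u)$ and $\theta$, and let $R'$ come from $(s',u')$ and $\theta'$. Define $g_j,u_j$ and $g_k',u_k'$ by (\ref{gj}). Put $E_j=fE(u_j)f^{-1}$ and $E_k'=f'E(u_k')f'^{-1}$. Take a segment of length greater than $80mr_0$ with endpoints in the intersection. Lemma \ref{axis}(c) gives two subdivisions $\{I_j\}$ and $\{I'_k\}$ of this segment into pieces of length at most $4mr_0$. We orient the segment so that $j$ increases.

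Call $I_j$ and $I_k'$ \emph{partners} if they share a subsegment of length $Cr_0$. In this case $E_j=E'_k$ by Lemma \ref{axis}(a). So, by Lemma \ref{axis}(b), every piece has at most one partner. Every inner piece does have a partner, since it either contains an inner piece of the other subdivision or is covered by two pieces of that subdivision.

The partners of consecutive inner pieces $I_j,I_{j+1}$ are consecutive. Indeed, they are distinct, and a piece strictly between them would be an inner piece contained in $I_j\cup I_{j+1}$. It would then be a second partner of $I_j$ or of $I_{j+1}$.

There are at least $19$ inner pieces $I_j$. So we obtain $19$ consecutive pairs of partners, with $18$ junctions between them. Call the junction between the indices $i$ and $i+1$ of either subdivision \emph{exceptional} if $h$ divides $i$. As $h\ge20$, at most two of our $18$ junctions are exceptional in one of the subdivisions. Hence there are four consecutive junctions that are exceptional in neither. We obtain indices $j,k$ and a sign $\sigma=\pm1$ such that $E_{j+i}=E'_{k+\sigma i}$ for $0\le i\le4$, with no exceptional junctions in these ranges.

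Let $\bar\jmath,\bar k\in\{1,\dots,h\}$ be the residues of $j,k$ modulo $h$. Put $J=\theta h+\bar\jmath$ and $J'=\theta'h+\bar k$; both are positive. The elements $f_i=fg_{j+i}$ satisfy $f_{i+1}=f_iu^{m+(J+i)^2}s$.

Suppose that $\sigma=-1$. Then the elements $f_i'=f'g'_{k-i}u'^{\,m+(J'-i)^2}$ satisfy
$$
f'_{i+1}=f_i'\,(u'^{-1})^{m+(-J'+i)^2}s'^{-1}.
$$
Lemma \ref{rigid} gives $J=-J'$, which is impossible.

So $\sigma=1$, and Lemma \ref{rigid} applies with $f_i'=f'g'_{k+i}$. We get $J=J'$, so $\theta=\theta'$ and $j\equiv k\pmod h$. Moreover, $f_1^{-1}f_1'$ conjugates one of the two test pairs to the other. Both are chosen representatives, so they coincide, and $R=R'$. The element $f_1^{-1}f_1'$ commutes with the independent elements $s$ and $u$, so it is trivial. Thus
$$
fg_{j+1}=f'g_{k+1}=f'R^{(k-j)/h}g_{j+1},
$$
and the claim follows.
\end{proof}

\section{The inductive construction}

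\begin{prop}\label{step}
Let $(G,X,o,Z,a,b)$ be a stage, let $t\in Z$, and let $n\ge n_0$ be odd. Then there is a stage $(\bar G,\bar X,\bar o,\bar Z,\bar a,\bar b)$, where $\bar G$ is a quotient of $G$ and $\bar Z,\bar a,\bar b$ are the images of $Z,a,b$, with the following properties.
\begin{enumerate}
\item[\rm(a)] Every elliptic component of $G$ maps isomorphically onto an elliptic component of $\bar G$, and non-conjugate ones have non-conjugate images. All other elliptic components of $\bar G$ are cyclic of order $n$.
\item[\rm(b)] We have $|\bar g\bar o-\bar o|\le\frac12|go-o|$ for all $g\in G$. If $\|g\|\le L$, then $\bar g$ is elliptic.
\item[\rm(c)] If $x,y\in G$ are independent and $\Fix(\{x,y\},L)\ne\varnothing$, then $(\bar x,\bar y)$ is settled.
\item[\rm(d)] $\bar t\in\gp{\bar a,\bar b}$.
\end{enumerate}
\end{prop}

We first construct the new action. Let $\mathcal Q$ consist of the pairs $(H_E,Y_E)$, where $E$ is a selected component, $H_E=E^n$ if $E$ is short, and $H_E=E$ otherwise. Multiply the metric of $X$ by $\lambda$. By Lemma \ref{pieces} and the relations
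$$
\lambda\delta\le\delta_0,\qquad 80mr_0\lambda=\Delta_0,\qquad \lambda n\e\ge\tau,\qquad \lambda hm/2\ge\tau,
$$
the Small Cancellation Theorem applies to the rescaled space. Let $K,\dot X,V,\bar G,\bar X$ be as in that theorem. Below, $d$ denotes the metrics of $\dot X$ and $\bar X$. For points of $X$ and elements of $G$, the symbols $|p-q|$, $\|g\|$, and $\Fix$ still refer to the \emph{original} metric of $X$. We record three observations.

First, the stabilizers of apices in $G$ are exactly the selected components. So a non-trivial element of $G$ fixes at most one apex, and it fixes none if it is elliptic on $X$. The stabilizers of apices in $\bar G$ are trivial or cyclic of order $n$.

Second, apices are $2\rho$-separated in both $\dot X$ and $\bar X$. So an element that moves by less than $\rho/2$ some point within $3\rho/4$ of an apex fixes that apex.

Third, suppose that $d(p,V)\ge\rho/4$ and $d(\bar g\bar p,\bar p)<\rho/40$. By part (c) of the Small Cancellation Theorem, exactly one preimage $g$ of $\bar g$ moves $p$ by less than $\rho/40$. It satisfies $d(gp,p)=d(\bar g\bar p,\bar p)$. We call it the \emph{short lift} of $\bar g$ at $p$.

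\begin{lem}\label{lift}
Let $0<r,r'\le\rho/100$. Suppose that all elements of $S\subseteq G$ move $p\in\dot X$ by at most $r$.
\begin{enumerate}
\item[\rm(a)] If no apex is fixed by all of $S$, then there is $p'\in\Fix(S,\varphi(r)/\lambda)\subseteq X$ with $d(p,p')\le r$.
\item[\rm(b)] Let $d(p,V)\ge\rho/2$, and let all elements of $\bar S$ move $\bar q\in\bar X$ by at most $r'$. Then either $S$ fixes an apex whose image is within $\rho/2$ of a given segment $[\bar p,\bar q]$, or $\bar q$ has a preimage $q$ with $d(q,V)\ge\rho/2$ that is moved by at most $r'$ by all elements of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $p\notin X$, let $v$ be the nearest apex. Some element of $S$ moves $v$, so $2\rho\le2d(p,v)+r$. Hence $d(p,X)\le r/2$ by (C1). Any $p'\in X$ with $d(p,p')\le r$ is moved by at most $3r$ in $\dot X$, and (C2) applies.

(b) By (H2), elements of $\bar S$ move all points of $[\bar p,\bar q]$ by at most $\rho/100+c$. Subdivide this segment into steps of length at most $c$. Lift the subdivision points to $p_0=p,p_1,p_2,\dots$ with $d(p_{i-1},p_i)\le2c$.

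Suppose that $d(p_{i-1},V)\ge\rho/2$ and that $S$ consists of short lifts at $p_{i-1}$; this holds for $i=1$. Then $d(p_i,V)\ge\rho/4$, and elements of $S$ move $p_i$ by at most $\rho/100+5c<\rho/40$. So they are short lifts at $p_i$ as well. If $d(p_i,V)<\rho/2$, then $S$ fixes the nearest apex. Otherwise we continue. If we never stop, the last point of the sequence is the required $q$.
\end{proof}

\begin{lem}\label{survive}
If $g\in G$ fixes no apex and $P\le\lambda\|g\|\le D$, then $\|\bar g\|\ge1$.
\end{lem}

\begin{proof}
By (H1), $g$ moves some point of $X$ by at most $D+c\le\rho/100$ in the metric $d$. If $\|\bar g\|<1$, then $\bar g$ moves some point of $\bar X$ by at most $2c=L$. Parts (b) and (a) of Lemma \ref{lift} then give $\lambda\|g\|\le\varphi(L)<P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
\emph{Elliptic subgroups.} Let $\mathcal E$ consist of the images of the elliptic components of $G$ and the non-trivial stabilizers of apices of $\bar X$. All its members are elliptic.

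Let $\bar S\ne\{1\}$ be an elliptic subgroup of $\bar G$ that fixes no apex. By (H1), it moves some point $\bar p$ by at most $c$. Any preimage $p$ satisfies $d(p,V)>3\rho/4$. By uniqueness, the short lifts at $p$ of the elements of $\bar S$ form a subgroup of $G$. This subgroup fixes no apex, so it is elliptic on $X$ by Lemma \ref{lift}(a). Thus every non-trivial elliptic subgroup of $\bar G$ lies in a member of $\mathcal E$.

For each elliptic component $E$ of $G$, choose $p_E\in\Fix(E,c)$. Let $1\ne g\in E$. Then $g$ is the short lift of $\bar g$ at $p_E$, so $\bar g\ne1$. Since $g$ fixes no apex, the second alternative always holds in Lemma \ref{lift}(b) for $S=\{g\}$ and $p=p_E$. In particular, $\bar g$ fixes no apex of $\bar X$.

Suppose that $\bar g\in\bar E'$ for an elliptic component $E'$ of $G$. By the same lemma, $g$ moves $\gamma p_{E'}$ by at most $c$ for some $\gamma\in K$. Uniqueness of short lifts gives $g\in\gamma E'\gamma^{-1}$, so $E=\gamma E'\gamma^{-1}$. Therefore $\bar E\cap\bar E'\ne\{1\}$ only if $E$ and $E'$ are conjugate by an element of $K$. It follows that $\bar E$ is malnormal, and that non-conjugate components have non-conjugate images.

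Next suppose that $\bar g\ne1$ fixes two distinct apices $\bar v,\bar v'$. By (H2), it moves all points of $[\bar v,\bar v']$ by at most $c$. Choose $\bar p$ on this segment with $d(\bar v,\bar p)=3\rho/4$, and a preimage $p$. The short lift $g$ at $p$ fixes the apex nearest to $p$, which lies over $\bar v$. By Lemma \ref{lift}(b) with $\bar q=\bar v'$, it also fixes an apex whose image is within $\rho/2$ of the subsegment $[\bar p,\bar v']$. This subsegment stays at distance at least $3\rho/4-\delta$ from $\bar v$. So $g\ne1$ fixes two different apices, which is impossible.

We have shown that the members of $\mathcal E$ are malnormal and that distinct members intersect trivially. Hence they are exactly the maximal elliptic subgroups of $\bar G$. This proves (A1) and part (a). Since finite subgroups are elliptic, $\bar G$ has no involutions.

\medskip
\emph{Condition {\rm(A2)}.} Let $\bar g$ be non-elliptic with $\|\bar g\|<1$. It fixes no apex and moves some point by at most $L$. Its short lift $g$ at a preimage of that point is loxodromic and fixes no apex. So $E(g)$ is not selected, whence $\|g\|>L$. Also $\lambda\|g\|<P$ by Lemma \ref{lift}(a). Let $j$ be the least integer with $j\lambda\|g\|\ge P$. Then $j\le j_0$ and $\lambda\|g^j\|<2P\le D$. Lemma \ref{survive} applies to $g^j$ and gives $\|\bar g\|\ge1/j\ge\e$.

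\medskip
\emph{Condition {\rm(A3)}.} Suppose that $\gp{\bar x,\bar y}$ is neither elliptic nor cyclic, and that $\bar x,\bar y$ move $\bar p$ and $\bar q$ by at most $c$. They fix no common apex, so they have short lifts $x,y$ at a preimage $p$ of $\bar p$. These lifts are independent and fix no common apex. By Lemma \ref{lift}, there are a preimage $q$ of $\bar q$ and points $p',q'\in\Fix(\{x,y\},\varphi(c)/\lambda)$ within $c$ of $p$ and $q$, respectively. By Lemma \ref{components}(b),
$$
d(\bar p,\bar q)\le2c+\lambda|p'-q'|\le2c+\lambda A+6c(\varphi(c)+\lambda)\le A.
$$
Thus the new action is $\e$-admissible.

\medskip
\emph{Parts {\rm(b)--(d)} and condition {\rm(S1)}.} The map $X\to\bar X$ is equivariant and $\lambda$-Lipschitz, and every point of $\bar X$ is at distance at most $\rho$ from its image. As $\lambda<1/2$, this gives (S1) and the first claim of (b). A loxodromic element $g$ with $\|g\|\le L$ lies in a short component, so $\bar g$ fixes an apex. This gives the second claim.

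For every chosen test pair $(s,u)$, the relations $R_0=\dots=R_3=1$ give $W_0=s^{-1}$ and $W_1=W_2=W_3=1$ in $\bar G$. Hence $W(\bar s,\bar u)=\bar s$. The relations $R_4=R_5=1$ show that $\gp{\bar s,\bar u}$ contains a conjugate of $\gp{\bar a,\bar b}$. By conjugation, both conclusions hold for all test pairs, so (c) follows from (S2) for $G$. Part (d) follows from the relation $R_6=1$ for the pair from Lemma \ref{special}.

\medskip
\emph{Condition {\rm(S2)}.} Let $\bar x,\bar y$ be independent elements that move some point by at most $L$. As above, their short lifts $x,y$ are independent. By Lemma \ref{lift}(a), the energy $e$ of $\{x,y\}$ on $X$ satisfies $\lambda e<P$. If $\Fix(\{x,y\},L)\ne\varnothing$, then $(\bar x,\bar y)$ is settled by (c). So we may assume that $e\ge L$.

Choose $q\in\Fix(\{x,y\},2e)$. By (H5), some word $u_0$ of length at most $2$ in $x,y$ satisfies $\|u_0\|\ge e-c\ge e/2$. Choose $s\in\{x,y\}\setminus E(u_0)$ and put $u_1=su_0^\nu$. Lemma \ref{axis} applies to this one-syllable word with $r=4e$, because $\nu\|u_0\|\ge4Cr$. It shows that $E(u_1)$ is not short and that
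$$
\|u_1\|\ge\nu e/4\ge L,\qquad |u_1q-q|\le6\nu e\le24\|u_1\|.
$$
In particular, $\lambda\|u_1\|\le6\nu P<\tau$. On the other hand, a selected component that is not short is generated by an element $f$ with $\lambda\|f\|\ge\tau$. So $E(u_1)$ is not selected, and no non-trivial power of $u_1$ fixes an apex.

Let $j$ be the least integer with $j\lambda\|u_1\|\ge P$, and put $u=u_1^j$. Then $j\le j_0$ and $P\le\lambda\|u\|\le7\nu P\le D$. By Lemma \ref{survive}, $\|\bar u\|\ge1$. Moreover, $\bar u$ moves $\bar q$ by at most $24\lambda\|u\|\le168\nu P$, while $\bar x$ and $\bar y$ move it by at most $2P$.

If $\bar x\notin E(\bar u)$, then $(\bar x,\bar u)$ is a test pair with base point $\bar q$. Otherwise $\bar y\notin E(\bar u)$, so $E(\bar u^{\bar y})\ne E(\bar u)=E(\bar x)$. In this case $(\bar x,\bar u^{\bar y})$ is a test pair with base point $\bar q$. In both cases the second entry is a word of length at most $(2\nu+1)j_0+2=\ell$ in $\bar x,\bar y$.
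\end{proof}

We can now prove a weak form of Theorem \ref{emb}.

\begin{prop}\label{weak}
Theorem \ref{emb} holds with {\rm(b)} replaced by the following statement: for every independent pair $x,y\in G$, there is $w\in\mathcal W$ with $w(x,y)=x$.
\end{prop}

\begin{proof}
Let $G(0)$ be the free product of the groups $G_i$. It has no involutions. It acts on the Bass--Serre tree whose vertices are the elements $g\in G(0)$ and the cosets $gG_i$, with $g$ joined to every $gG_i$. Give all edges length $L$. Let $o$ be the vertex $1$, let $Z=\bigcup_i G_i\setminus\{1\}$, and choose $a,b\in Z$ in different factors.

Conditions (A1), (A2), and (S1) are clear. A loxodromic element moves every point by at least $4L$. For a non-trivial elliptic element $g$, the set $\Fix(g,L)$ is the ball of radius $L/2$ about its unique fixed vertex. So $\Fix(\{x,y\},L)=\varnothing$ whenever $\gp{x,y}$ is neither elliptic nor cyclic. Thus (A3) and (S2) hold vacuously, and we have a stage.

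Choose a sequence $t_0,t_1,\dots$ in $Z$, which exhausts $Z$ if $Z$ is countable. Apply Proposition \ref{step} repeatedly, using the image of $t_k$ at step $k$. We obtain a sequence $G(0)\to G(1)\to\cdots$. Let $G$ be its direct limit.

By Proposition \ref{step}(b), the displacement of the marked point by the images of any fixed element tends to $0$, and every element eventually becomes elliptic. By Proposition \ref{step}(a), the elliptic components of all $G(k)$ embed in $G$. Every relation in $G$ holds in some $G(k)$. So the images of these components form a partition of $G$ as in Theorem \ref{emb}(a).

The group $G$ is infinite. Indeed, in a finite group the conjugates of a non-trivial malnormal subgroup contain at least $|G|/2$ non-trivial elements, so there cannot be two conjugacy classes of such components.

Let $x,y\in G$ be independent, and fix preimages in $G(0)$. Their images in every $G(k)$ are independent, since each component of $G(k)$ maps into a component of $G$. For large $k$, these images move the marked point by at most $L$. By Proposition \ref{step}(c), the pair $(x,y)$ is settled. In particular, $w(x,y)=x$ for some $w\in\mathcal W$, and $\gp{x,y}$ contains a conjugate of $\gp{a,b}$. If $Z$ is countable, then $\gp{a,b}=G$ by Proposition \ref{step}(d), and so $\gp{x,y}=G$.
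\end{proof}

\section{The space of marked groups and the word $w$}

It remains to replace $\mathcal W$ by a single word. Let $\mathcal G_2$ be the space of marked $2$-generated groups, that is, the set of normal subgroups of $F=F(x,y)$ with the topology induced from $\{0,1\}^F$. It is compact, and the set $\{N\mid f\in N\}$ is clopen for every $f\in F$. The next argument is a variation on J\'onsson's lemma \cite{Jon}.

\begin{lem}\label{patch}
Let $\mathcal S\subseteq\mathcal G_2$ be a closed set such that $F/N$ is non-abelian and simple for all $N\in\mathcal S$. Then there is $w\in[F,F]$ such that $w\equiv x\pmod N$ for all $N\in\mathcal S$.
\end{lem}

\begin{proof}
The group $F/N$ is perfect if and only if both $x$ and $y$ are equal to commutator words modulo $N$. By compactness, $\mathcal S$ is a disjoint union of relatively clopen non-empty sets $\mathcal S_1,\dots,\mathcal S_k$, on each of which the same two commutator words work. Let $N_i=\bigcap_{N\in\mathcal S_i}N$. Then $F/N_i$ is perfect.

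We claim that every maximal normal subgroup $M$ of $F$ containing $N_i$ belongs to $\mathcal S_i$. Suppose not. Every $N\in\mathcal S_i$ is maximal and differs from $M$, so it contains an element outside $M$. By compactness, there are $f_1,\dots,f_l\notin M$ such that every $N\in\mathcal S_i$ contains one of them. The iterated commutator of the normal closures of $f_1,\dots,f_l$ then lies in $N_i\le M$. However, it maps onto $F/M$, because this group is simple and perfect. This contradiction proves the claim.

Every proper normal subgroup of $F$ lies in a maximal one. So the claim gives $N_iN_j=F$ for $i\ne j$. Since $F/N_i$ is perfect, the iterated commutator of $F$, $F$, and all $N_j$ with $j\ne i$ maps onto $F/N_i$. Hence there is $v_i\in[F,F]\cap\bigcap_{j\ne i}N_j$ with $v_i\equiv x\pmod{N_i}$. Put $w=v_1\cdots v_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
Let $\mathcal S$ consist of those $N\in\mathcal G_2$ for which the following hold in $F/N$:
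\begin{enumerate}
\item[(i)] $x\ne1$, and $w_1(x,y)=x$, $w_2(y,x)=y$ for some $w_1,w_2\in\mathcal W$;
\item[(ii)] for every $z\ne1$, there is $w_3\in\mathcal W$ with $w_3(x,z)=x$ or $w_3(y,z)=y$.
\end{enumerate}
Since $\mathcal W$ is finite, condition (i) is clopen, and so is condition (ii) for each fixed $z\in F$. Hence $\mathcal S$ is closed.

Let $N\in\mathcal S$. A non-trivial normal subgroup of $F/N$ contains $x$ or $y$ by (ii), and then it contains both by (i). Condition (i) also shows that $F/N$ is non-trivial and perfect. So Lemma \ref{patch} applies to $\mathcal S$. It yields a word $w$ that depends only on $\mathcal W$.

Now let $x,y$ be independent elements of a group given by Proposition \ref{weak}. Every non-trivial element is independent of $x$ or of $y$, so the marked group $\gp{x,y}$ belongs to $\mathcal S$. Therefore $w(x,y)=x$.
\end{proof}

\section{Further remarks}

Maurer and Rhodes \cite{MR} proved that every function on a finite non-abelian simple group is given by a word with constants. This is impossible for an infinite group, but the monster $T$ from Theorem \ref{main}(a) still admits definitions by cases. Fix non-commuting $a,b\in T$, and put
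$$
z_1=w(z,d),\qquad z_2=w(z_1^{-1}z,d^a),\qquad z_3=w\big((z_1z_2)^{-1}z,d^b\big),\qquad \psi(d,z)=z_1z_2z_3.
$$
The value of $w$ is its first argument on non-commuting pairs, and $1$ on commuting pairs. If $d,z\ne1$, then $z$ cannot commute with all of $d,d^a,d^b$, since otherwise $a$ and $b$ would lie in the component of $d$. Hence $\psi(d,z)=z$ for $d\ne1$, while $\psi(1,z)=1$.

In particular, the equation $\psi(x,a)=a$ has exactly one non-solution in $T$, like the equations in \cite{KT} and \cite{KOO}. Also, the word $\psi(x^{-1}y,xz^{-1})z$ equals $z$ if $x=y$ and equals $x$ otherwise. So the ternary discriminator is a polynomial function on the infinite group $T$.

Two matters are left open. We have not estimated $n_0$, so Proposition \ref{exponents} does not decide the exponents whose odd part lies between $5$ and $n_0$. Also, although involutions must be excluded in Theorem \ref{emb}, we do not know whether they must be excluded in Theorem \ref{main}(c).

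\begin{q}
Does every HNT group embed in a simple HNT group? Is there an infinite simple HNT group containing an involution?
\end{q}

\end{document}
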